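\documentclass[prd,amsfonts,amssymb,amsmath,twocolumn]{revtex4}

\begin{document}

\title{Determining the range of swimming in curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extended body in curved spacetime can leave its geodesic by means of internal motions alone. This effect has been studied mostly through truncated multipole expansions, which do not settle where a body can go when it has unlimited time. We answer this question for small test bodies in stationary, analytic Einstein spacetimes. The bodies are smooth, exactly conserved stress-energy tensors obeying the dominant energy condition. We prove that arbitrarily small bodies can travel between two states if and only if the states are joined by pseudo-orbits of the geodesic flow, with arbitrarily small jumps, on a level set of the Killing charges. For black holes this gives sharp thresholds. A swimmer on a bound orbit with energy $E$ and angular momentum $L$ can reach every bound orbit with the same Killing charges. Around a Schwarzschild black hole it can escape if and only if $L\geq 4ME$, and it can be captured if and only if $L\leq 4ME$. Around a rotating Kerr black hole it can always escape, and it can be captured if and only if $L/E$ lies between the two marginally bound equatorial values.
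\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A body that falls freely and throws nothing overboard would seem to have no say in where it goes. In curved spacetime it has some. Wisdom~\cite{Wisdom} argued that cyclic changes of shape can displace such a body, and he called the effect swimming. Andrade e Silva, Matsas, and Vanzella~\cite{AMV} found that his method also predicts a displacement in de Sitter spacetime, where Dixon's conservation laws~\cite{Dixon} forbid one. They then recovered a genuine effect from Dixon's multipole equations.

Later work examined the role of the center of mass~\cite{MP} and showed that the displacement is independent of the rate of the stroke only in special circumstances~\cite{AS}. The forces and torques available at quadrupole order were classified in Refs.~\cite{Harte,HD}, and octupole effects were analyzed in Ref.~\cite{HR}. The work closest to ours is that of Harte~\cite{Harte}, which builds on a Newtonian analysis~\cite{HG}. He showed, in the quadrupole approximation, that a spin-free, torque-free spacecraft in Schwarzschild spacetime can vary its mass at fixed energy and angular momentum, and can thereby escape from bound orbits.

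These results leave the long-time problem open in both directions. A maneuver designed by prescribing a few multipole moments must still be realized by a stress-energy tensor of positive energy. And a restriction derived at a finite multipole order might be overcome by the neglected terms, if they act for long enough.

Here we solve the problem without any multipole truncation. We use the word swimming in its broad sense, for any self-propulsion of an isolated body. We first characterize all transfers that arbitrarily small bodies can perform (Theorem~1). We then determine which transfers are possible from a bound orbit of a Schwarzschild or Kerr black hole (Theorem~2). The mechanism of escape in Schwarzschild spacetime is Harte's. To our knowledge, the exact construction, the general criterion, the results for Kerr spacetime, and the impossibility statements for arbitrary bodies and arbitrary times are new.

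The plan is the following. In Sec.~\ref{sec:where} we state the criterion and prove that it is necessary. In Sec.~\ref{sec:strokes} we construct exact strokes, and in Sec.~\ref{sec:voyages} we join them to prove that the criterion is sufficient. In Sec.~\ref{sec:bh} we apply it to black holes, and in Sec.~\ref{sec:nogo} we prove that the resulting thresholds cannot be beaten. Sec.~\ref{sec:discuss} contains our closing remarks. We set $G=c=1$ and use the signature $(-+++)$.

\section{Where can a small body swim?}
\label{sec:where}

Let the spacetime be $\mathbb R\times\Omega$, with $\Omega\subset\mathbb R^3$ open, connected and simply connected, and with coordinates $(t,x^i)$. We assume that the surfaces of constant $t$ are spacelike, that the metric is real-analytic with $R_{ab}=\Lambda g_{ab}$, that $\partial_t$ is a Killing field, and that all Killing fields commute with it. The Kerr metric with $0\le a<M$ is an example, in ingoing Kerr--Schild Cartesian coordinates on $r>r_0$, where $r_0$ lies between the horizon radii $r_-$ and $r_+$.

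Analyticity is used only through Nomizu's theorem~\cite{Nomizu}: on a simply connected analytic spacetime, every Killing field defined on a connected open set extends to the whole spacetime.

A {\it body of radius $\ell$} is a smooth symmetric tensor $T^{ab}$, defined on an interval of $t$, such that
\begin{itemize}
\item[(i)] $\nabla_aT^{ab}=0$;
\item[(ii)] the dominant energy condition holds;
\item[(iii)] its support is compact over each compact time interval, and meets each slice in a nonempty subset of a coordinate ball of radius $\ell$.
\end{itemize}
We call it {\it $\eta$-dustlike} if $T^{ab}=\rho\,(u^au^b+s^{ab})$, where $\rho\geq0$, $u^a$ is a unit timelike vector, and the components of $s^{ab}$ in a rest frame of $u^a$ are at most $\eta$ in magnitude. We always take $\eta$ so small that this form implies the dominant and strong energy conditions.

A {\it state} $q=(X,P)$ is a point $X\in\Omega$ together with a future-directed timelike momentum $P^\mu$ there. Its mass $m$, given by $m^2=-P^\mu P_\mu$, is not fixed, so states form a seven-dimensional space. Let $\Phi$ advance a state along its geodesic by one unit of $t$. Let $\mathcal I(q)$ be the list of charges $P^\mu\xi_\mu(X)$, for $\xi^a$ in a basis of Killing fields. The map $\Phi$ preserves $\mathcal I$.

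With $\mathsf T^{\mu\nu}=\sqrt{-g}\,T^{\mu\nu}$, we assign to a body, at each time,
\begin{equation}
P^\mu=\int\mathsf T^{0\mu}d^3x,\qquad X^i=\frac1{P^0}\int x^i\,\mathsf T^{00}d^3x .
\end{equation}
Its charges $\int\mathsf T^{0\mu}\xi_\mu d^3x$ are exactly conserved, and they differ from $\mathcal I(X,P)$ by $O(\ell P^0)$. We need the following uniform version of the geodesic principle~\cite{GJ}.

\medskip\noindent
{\bf Lemma 1.} {\it Consider a compact set of initial states and a bounded time interval on which their geodesics exist. The state of any body of small radius $\ell$ that starts in this set follows the geodesic flow up to an error $O(\ell)$, with a constant independent of the body.}
\medskip

Indeed, the energy condition gives $|\mathsf T^{\mu\nu}|\le C\,\mathsf T^{00}$, and conservation reads $\partial_\alpha\mathsf T^{\alpha\mu}=-\Gamma^\mu_{\alpha\beta}\mathsf T^{\alpha\beta}$. Put $D^{i\mu}=\int(x^i-X^i)\mathsf T^{0\mu}d^3x$, which is $O(\ell P^0)$. Writing $|\Gamma|$ for the largest Christoffel symbol on the body, we have
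\begin{equation}
\dot D^{i\mu}=\int\mathsf T^{i\mu}d^3x-\dot X^iP^\mu+O(\ell|\Gamma|P^0).
\label{virial}
\end{equation}
Since $D^{i0}=0$, it follows that
\begin{equation}
\dot X^i=P^i/P^0+O(\ell|\Gamma|),\qquad \dot P^\mu=O(|\Gamma|P^0).
\label{rough}
\end{equation}
The spatial components of Eq.~(\ref{virial}) then give $\int\mathsf T^{ij}d^3x=P^iP^j/P^0+\dot D^{ij}+O(\ell P^0)$. Hence
\begin{equation}
\frac{d}{dt}\left[P^\mu+\Gamma^\mu_{ij}(X)D^{ij}\right]=-\Gamma^\mu_{\alpha\beta}(X)\frac{P^\alpha P^\beta}{P^0}+O(\ell P^0).
\end{equation}
The bracket differs from $P^\mu$ by $O(\ell P^0)$. So $X$ and the bracket obey the geodesic equations up to $O(\ell)$, and Gronwall's inequality proves the lemma.

A small body can therefore make only small jumps between geodesics, and these must respect the charges. Our first main result says that nothing else restricts it. It uses Conley's notion of a chain, or pseudo-orbit~\cite{Conley}.

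\medskip\noindent
{\bf Theorem 1.} {\it Let $\mathcal C$ be a compact set of states on which $\Phi$ is defined, and let $q,q'\in\mathcal C$. The following are equivalent.}
\begin{itemize}
\item[(a)] {\it For every $\epsilon>0$ there are states $q_0=q$, $q_1,\dots,q_N=q'$ in $\mathcal C$, with $N\geq1$, such that}
\begin{equation}
\mathcal I(q_n)=\mathcal I(q),\qquad |q_{n+1}-\Phi(q_n)|<\epsilon .
\label{chain}
\end{equation}
\item[(b)] {\it For every $\epsilon>0$ there is a body of radius $\epsilon$, on some interval $0\le t\le N$ with $N\geq1$ an integer, whose states at integer times lie within $\epsilon$ of $\mathcal C$, the first within $\epsilon$ of $q$ and the last within $\epsilon$ of $q'$.}
\end{itemize}
{\it When they hold, for every $\eta>0$ and every sufficiently small $\ell$ there is such a body which is $\eta$-dustlike and which begins and ends as the standard ball of size $\ell$ (Lemma~2) on the geodesics of $q$ and $q'$.}
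\medskip

We prove now that (b) implies (a). By Lemma~1, the states of the body at integer times satisfy conditions~(\ref{chain}) up to errors $O(\epsilon)$, uniformly in $N$. In particular $\mathcal I(q')=\mathcal I(q)$. By compactness, a state that is close to $\mathcal C$ and has charges close to $\mathcal I(q)$ is close to the set $\mathcal C_q=\{\tilde q\in\mathcal C:\mathcal I(\tilde q)=\mathcal I(q)\}$. Replace the end states by $q$ and $q'$, and every other state by a nearest point of $\mathcal C_q$. Since $\Phi$ is uniformly continuous near $\mathcal C$, the result is a chain with exact charges, whose jumps tend to zero with $\epsilon$.

The same replacement shows that, to verify (a), it suffices to find chains whose charges are within $\epsilon$ of $\mathcal I(q)$.

\section{Exact strokes in Einstein spacetimes}
\label{sec:strokes}

\subsection{A ball that does not swim}

A stroke may be extremely weak, so it must not be swamped by an uncontrolled drift. Even spherical bodies can drift, at hexadecapole order~\cite{AMoV}. We therefore begin with a body of finite size that follows a geodesic exactly.

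Let $(\tau,y^i)$ be Fermi coordinates about the geodesic of a state $q$, with $\varrho=|y|$ and $u=\partial_\tau$. Fix a smooth, radial, nonincreasing function $\rho_1$ on $\mathbb R^3$, of unit integral, that is positive exactly for $\varrho<1$. Put $\rho_\ell=\ell^{-3}\rho_1(\varrho/\ell)$.

We call a family of geodesic segments {\it uniform} if $P^\mu$ and $1/m$ are bounded along it, and if the components of the metric, of its inverse, and of each of their derivatives are bounded within a fixed coordinate distance of it. Compact families are uniform.

\medskip\noindent
{\bf Lemma 2.} {\it On a uniform family, and for all sufficiently small $\ell$, there are smooth conserved tensors $T_q$, supported in $\varrho\le\ell$, whose charges are exactly $\mathcal I(q)$ and which satisfy}
\begin{equation}
T_q^{ab}=m\rho_\ell\left[u^au^b+O(\ell^2)\right].
\label{ball}
\end{equation}
{\it They depend smoothly on $q$, and states on the same geodesic give the same tensor up to time translation.}
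\medskip

We call $T_q$ the {\it standard ball} of size $\ell$. It is a body of radius $O(\ell)$, and its state is $q+O(\ell)$.

To construct it, let $\mathcal G\psi$ be twice the linearization of $G_{ab}+\Lambda g_{ab}$, with indices raised, evaluated on the metric perturbation whose trace reverse is $\psi$. Because the background is Einstein, the linearized Bianchi identity gives
\begin{equation}
\nabla_a(\mathcal G\psi)^{ab}=0
\label{bianchi}
\end{equation}
for every symmetric tensor distribution $\psi$.

If $\psi$ has spatially compact support, then $\mathcal G\psi$ carries no charge. To see this, write the charge as $\int(\mathcal G\psi)^{ab}\nabla_a(\lambda\xi_b)\,dV$, where $\lambda(t)$ is a smooth step function. Only the support of $d\lambda$ contributes, so we may cut $\psi$ off at early and late times. Integration by parts and Eq.~(\ref{bianchi}) then give zero.

In Fermi coordinates the metric is flat up to $O(\varrho^2)$. Let $\mathcal G_0$ be the flat operator with all $\tau$-derivatives dropped. We use three standard facts:
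\begin{itemize}
\item[(i)] $\mathcal G_0\psi=-\nabla_y^2\psi$ whenever $\partial_i\psi^{i\mu}=0$;
\item[(ii)] $\mathcal G-\mathcal G_0$ lowers the degree in $y$ by at most one;
\item[(iii)] if the components of $\psi$ do not depend on $\tau$, then
\begin{equation}
(\mathcal G-\mathcal G_0)\psi=O(\varrho^2|\partial^2\psi|+\varrho|\partial\psi|+|\psi|).
\label{GG0}
\end{equation}
\end{itemize}

We first find a field $\psi$ for which $\mathcal E=\mathcal G\psi-T_{\rm pt}$ is smooth, where $T_{\rm pt}=m\,uu\,\delta^3(y)$ is the point mass. Expansions of this kind are familiar from self-force theory and gluing constructions~\cite{PPV}; we give the short argument that we need.

Let $\mathcal A_n$ consist of the functions, homogeneous of degree $n$ in $y$, that are a polynomial times an odd power of $\varrho$, with coefficients smooth in $\tau$ and $q$. They are finite sums of terms $\varrho^nY_l$, with $Y_l$ a spherical harmonic and $n-l$ odd. Since
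\begin{equation}
\nabla_y^2(\varrho^nY_l)=(n-l)(n+l+1)\varrho^{n-2}Y_l ,
\end{equation}
the Laplacian is a bijection from $\mathcal A_n$ to $\mathcal A_{n-2}$ for every $n\geq0$.

Start with $\psi_{-1}=m\,uu/(4\pi\varrho)$. By (i) and (iii), its error $\mathcal G\psi_{-1}-T_{\rm pt}$ has an expansion in $\mathcal A_{-1},\mathcal A_0,\dots$. Suppose that at some stage the leading error is $e\in\mathcal A_{n-2}$, with $n\geq1$. The error is conserved, so $\partial_ie^{i\mu}=0$. Let $\psi_n\in\mathcal A_n$ solve $\nabla_y^2\psi_n=e$. Then $\partial_i\psi_n^{i\mu}$ is a harmonic element of $\mathcal A_{n-1}$, and therefore vanishes. Thus $\mathcal G_0\psi_n=-e$, and by (ii), adding $\psi_n$ raises the degree of the error.

Sum the series as in Borel's lemma, cutting off each $\psi_n$, $n\geq1$, at a sufficiently small value of $\varrho$. The cutoffs can be chosen once for the whole uniform family. The resulting $\mathcal E$ vanishes to infinite order on the geodesic, together with its derivatives, so it is smooth. No step depends on the choice of Fermi frame or of the origin of $\tau$.

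We now smear out the singularity. Let $\phi_\ell$ be the decaying solution of $-\nabla_y^2\phi_\ell=\rho_\ell$. Let $F(\varrho)$ be a rescaled smooth cutoff, equal to $0$ for $\varrho\le\ell/4$ and to $1$ for $\varrho\geq\ell/2$. Define
\begin{eqnarray}
\psi^\ell&=&m\phi_\ell\,uu+F\,(\psi-\psi_{-1}),\\
T_q&=&T_{\rm pt}+\mathcal G(\psi^\ell-\psi)=\mathcal G\psi^\ell-\mathcal E .
\end{eqnarray}
By Newton's shell theorem, $\psi^\ell=\psi$ for $\varrho\geq\ell$. The first expression for $T_q$ thus shows that it is conserved, is supported in $\varrho\le\ell$, and has the charges of the point mass. The second shows that it is smooth.

For $\varrho\le\ell/2$, Eq.~(\ref{GG0}) and $\psi-\psi_{-1}=O(\varrho)$ give $T_q=m\rho_\ell\,uu+O(m/\ell)$. This is Eq.~(\ref{ball}), because there $\rho_\ell$ is at least a constant times $\ell^{-3}$.

For $\varrho\geq\ell/2$ we have $T_q=\mathcal G(m\beta\,uu)$, where $\beta=\phi_\ell-1/(4\pi\varrho)$. Integrate $(\varrho\beta)''=-\varrho\rho_\ell$ inward from $\varrho=\ell$. Since $\rho_\ell$ is nonincreasing, we obtain
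\begin{equation}
|\beta^{(j)}(\varrho)|\le C\ell^{2-j}\rho_\ell(\varrho),\qquad j=0,1,2.
\label{beta}
\end{equation}
With Eq.~(\ref{GG0}), this gives Eq.~(\ref{ball}) up to the very edge of the ball, and proves Lemma~2.

It will be useful to split the ball into a core and an envelope:
\begin{equation}
T_q=T^{\rm c}_q+\mathcal GH_q,\qquad H_q=mF\beta\,uu .
\label{split}
\end{equation}
The core $T^{\rm c}_q$ is smooth and conserved, is supported in $\varrho\le\ell/2$, and has the charges $\mathcal I(q)$.

\subsection{Balancing a force by internal stresses}

The next lemma belongs to the theory of Bogovskii-type operators. The method of proof, recovery along curves, is that of Isett, Mao, Oh, and Tao~\cite{IMOT}. We include it for completeness.

\medskip\noindent
{\bf Lemma 3.} {\it Let $B$ be a compact set, with nonempty interior, that is convex in some coordinate chart. Let $f^a$ be smooth and supported in the interior of $B$, and suppose that $\int f^a\xi_a\,dV=0$ for every Killing field. Then $f^b=\nabla_aS^{ab}$ for a smooth symmetric $S^{ab}$ supported in $B$, with $\|S\|_{C^0}\le C_B\|f\|_{C^1}$.}
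\medskip

For an arbitrary covector field $\xi_a$, put $h_{ab}=\nabla_{(a}\xi_{b)}$ and $\omega=(\xi_a,\nabla_{[a}\xi_{b]})$. By the Ricci identity, $\nabla_a\nabla_{[b}\xi_{c]}$ equals $\nabla_bh_{ac}-\nabla_ch_{ab}$ plus a curvature term linear in $\xi$. Hence
\begin{equation}
\partial_\mu\omega+A_\mu\omega=\mathcal D_\mu h ,
\end{equation}
with smooth matrices $A_\mu$ and first-order operators $\mathcal D_\mu$. Let $\Pi$ be the propagator of the left-hand side along straight segments. Integrating along $z_s=x'+s(x-x')$ gives
\begin{eqnarray}
\omega(x)&=&\Pi(x,x')\,\omega(x')\nonumber\\
&&+\int_0^1\Pi(x,z_s)(x-x')^\mu(\mathcal D_\mu h)(z_s)\,ds .\quad
\end{eqnarray}
Contract the $\xi$-components with $f(x)$, multiply by a bump function $\chi(x')$ of unit integral supported inside $B$, and integrate over $x$ and $x'$.

After an integration by parts, the first term becomes $\int(\mathcal Mf)^a\xi_a\,dV$. Here $\mathcal M$ has a smooth kernel, and $\mathcal Mf$ is supported where $\chi$ is. In the second term, use $z_s$ as a variable in place of $x$ when $s\geq1/2$, and in place of $x'$ when $s\le1/2$. The Jacobians are bounded. The term becomes $\int Y^\mu\mathcal D_\mu h\,dV$, where $Y$ is smooth, is supported in $B$, and obeys $\|Y\|_{C^1}\le C\|f\|_{C^1}$. Integrating by parts, and recalling that $\xi$ is arbitrary, we find
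\begin{equation}
(1-\mathcal M)f=\nabla\cdot S(f),\qquad\|S(f)\|_{C^0}\le C\|f\|_{C^1}.
\label{param}
\end{equation}
So far no orthogonality condition on $f$ has been used.

The operator $\mathcal M$ is compact on $L^2(B)$. Hence $Z=\ker(1-\mathcal M^*)$ is finite dimensional, and it consists of smooth fields. If $f$ is orthogonal to $Z$, the Fredholm alternative gives $f=(1-\mathcal M)f'$, where $f'=f+\mathcal Mf'$ is smooth and $\|f'\|_{C^1}\le C\|f\|_{C^1}$. Then $S(f')$ solves the problem.

In general, an element of $Z$ that is orthogonal to the divergence of every $S$ supported inside $B$ is a Killing field there. By Nomizu's theorem and our hypothesis, it is orthogonal to $f$. By linear algebra, we can therefore make $f$ orthogonal to $Z$ by subtracting $\nabla\cdot S_0$, where $S_0$ depends linearly and boundedly on $f$ and lies in a fixed finite-dimensional space of smooth tensors supported inside $B$. This proves Lemma~3.

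\subsection{The stroke}

\noindent
{\bf Lemma 4.} {\it Let $\ell$ be so small that the standard balls are $\eta/2$-dustlike, and let $\mathcal C$ be a compact set of states on which $\Phi$ is defined. There is a $\delta>0$ with the following property. If $q_1\in\mathcal C$, $|q_2-q_1|<\delta$, and $\mathcal I(q_2)=\mathcal I(q_1)$, then there is an $\eta$-dustlike body of radius $O(\ell)$ on $0\le t\le1$ that equals $T_{q_1}$ for $t\le1/4$ and $T_{q_2}$ for $t\geq3/4$.}
\medskip

By compactness, it suffices to treat $q_1$ and $q_2$ in a small neighborhood of one state $q_*$. Throughout, $\ell$ is fixed and constants may depend on it.

Let $\lambda(t)$ rise smoothly from $0$ to $1$ on $[1/3,2/3]$, and put $q(t)=(1-\lambda)q_1+\lambda q_2$. Define $\tilde T^{\rm c}$ and $\tilde H$ by evaluating $T^{\rm c}_q$ and $H_q$, at each event, with $q=q(t)$. Set
\begin{equation}
\tilde T=\tilde T^{\rm c}+\mathcal G\tilde H .
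\end{equation}
By Eq.~(\ref{bianchi}), the envelope is conserved however it is moved. Thus $f=\nabla\cdot\tilde T=\nabla\cdot\tilde T^{\rm c}$ is supported in the interior of
\begin{equation}
B=\{1/4\le t\le3/4,\ \varrho_*\le3\ell/4\},
\end{equation}
where the asterisk refers to the geodesic of $q_*$. This set is convex in the chart $(t,y_*)$.

We have $\|f\|_{C^1}=O(|q_2-q_1|)$. For a Killing field, $\int f^a\xi_a\,dV$ is the difference between the final and initial charges, which is zero. Lemma~3 therefore gives a tensor $S=O(|q_2-q_1|)$, supported in $B$, for which $T=\tilde T-S$ is exactly conserved.

It remains to compare $T$, at each event, with the standard ball $T_q$ for $q=q(t)$. The difference consists of $S$ and of the terms of $\mathcal G\tilde H$ in which a derivative falls on $q(t)$. These terms carry a factor $q_2-q_1$ and at most two derivatives of $H_q$. For $\varrho\geq\ell/2$, such derivatives are bounded by a multiple of $\rho_\ell$, by Eq.~(\ref{beta}). For $\varrho\le\ell/2$, and on $B$, the density $\rho_\ell$ is bounded below. Hence, everywhere,
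\begin{equation}
|T-T_{q(t)}|\le C\,|q_2-q_1|\,\rho_\ell .
\end{equation}
For $q_2$ close enough to $q_1$, the tensor $T$ is $\eta$-dustlike. This proves Lemma~4.

Stationarity was not used in this section. As a by-product we obtain an exact converse, among analytic Einstein spacetimes, of the no-swimming theorem of Refs.~\cite{Dixon,AMV}. If the curvature is not constant, the Weyl tensor is nonzero somewhere, and its isotropy group has dimension at most two. There are then at most six charges on the seven-dimensional space of states. Their generic level sets contain curves along which the geodesic changes, and Lemma~4 shows that swimming occurs.

\section{Joining strokes into voyages}
\label{sec:voyages}

We can now finish the proof of Theorem~1. Assume (a), fix $\eta$ and a small $\ell$, and take $\delta$ from Lemma~4. Choose a chain whose jumps are so small that $|\Phi^{-1}(q_{n+1})-q_n|<\delta$ for all $n$. On $n\le t\le n+1$, use the stroke from $q_n$ to $\Phi^{-1}(q_{n+1})$, translated in time.

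Near each integer time, the two adjacent strokes equal the same standard ball, so they join smoothly. The radius is $O(\ell)$, and the state at time $n$ is $q_n+O(\ell)$. This proves (b) and the last assertion of the theorem.

To find chains we use recurrence, as is customary in control theory~\cite{control}. Call a state {\it confined} if the geodesics starting in some neighborhood of it remain, for all future time, in a compact set of states.

\medskip\noindent
{\bf Corollary.}
\begin{itemize}
\item[(i)] {\it If $q$ and $q'$ are joined by a path of confined states on which $\mathcal I$ is constant, then condition (a) holds for some $\mathcal C$.}
\item[(ii)] {\it Suppose that $\bar q$ is a limit of such states $q'$, and that the orbits involved form a uniform family. Then, for each $\eta$ and each small $\ell$, an $\eta$-dustlike body can go from the standard ball $T_q$ to the standard ball on the geodesic of any state that has the same charges and is close enough to $\bar q$.}
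\end{itemize}

For (i), cover the path by finitely many of the neighborhoods above, and let $\mathcal C$ be the closure of the union of their future orbits. At fixed mass the geodesic flow is Hamiltonian, so $\Phi$ preserves the measure $dm\,d^3X\,d^3P_i$. By Poincar\'e's recurrence theorem, arbitrarily close to each point of the path there is a state that returns arbitrarily close to itself.

Choose closely spaced points along the path, and one such state near each. Follow the first state until it returns, jump to the second, and so on. The jumps and the errors in the charges are as small as we please, which suffices by the remark at the end of Sec.~\ref{sec:where}.

For (ii), uniformity lets us fix $\ell$ before choosing $q'$. Apply Lemma~4 to a compact neighborhood of $\bar q$. Travel to a state $q'$ within $\delta/2$ of $\bar q$, and then make one more stroke.

\section{Swimming around black holes}
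\label{sec:bh}

Consider the Kerr metric with $0\le a<M$. Write $E=-P_t$ and $L=P_\phi$, and put
\begin{equation}
\Delta=r^2-2Mr+a^2,\qquad W=E(r^2+a^2)-aL .
\end{equation}
Outside the horizon, $W>0$ for every state. In terms of Carter's constants~\cite{Carter} $Q$ and $K=Q+(L-aE)^2\geq0$, the quantity $(r^2+a^2\cos^2\theta)^2(P^r)^2$ equals
\begin{equation}
\mathcal R(r)=W^2-\Delta\,(m^2r^2+K),
\end{equation}
and
\begin{equation}
P_\theta^2=Q-\cos^2\theta\left[a^2(m^2-E^2)+L^2/\sin^2\theta\right].
\label{theta}
\end{equation}
For $a\neq0$ the charges are $E$ and $L$. For $a=0$ the whole angular momentum vector is conserved. We then align the axis with it, so that the level set of the charges is given by $E$, $L\geq0$, and $Q=0$.

We call a state at radius $r$ {\it bound} if $\mathcal R$ is negative at two radii with $r_+<r_a<r<r_b$. This is an open condition, and bound states are confined. We will see that they have $m>E>0$. Put $b=L/E$, and let
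\begin{equation}
b_\pm=\pm2M\left(1+\sqrt{1\mp a/M}\right)
\end{equation}
be the values of $b$ for the marginally bound circular equatorial orbits~\cite{BPT}.

\medskip\noindent
{\bf Theorem 2.} {\it Let a swimmer start in a bound state $q$.}
\begin{itemize}
\item[(i)] {\it It can reach every bound state that has the same Killing charges.}
\item[(ii)] {\it If $a\neq0$, it can escape to infinity. If $a=0$, it can escape when $b\geq4M$, and cannot when $b<4M$.}
\item[(iii)] {\it It can be captured when $b_-\le b\le b_+$, and cannot otherwise. For $a=0$ the condition is $b\le4M$.}
\end{itemize}

Here {\it can} means the following. For every $\eta>0$ and every sufficiently small $\ell$, some $\eta$-dustlike body of radius $O(\ell)$ begins as the standard ball $T_q$ and ends as the standard ball on a geodesic of the stated kind.

{\it Cannot} refers to all bodies and all times. There is an $\ell_0>0$ such that the following holds for every body of radius at most $\ell_0$ whose initial state is within $\ell_0$ of $q$. In (ii), the body remains within a fixed radius for as long as it has not entirely crossed the horizon. In (iii), its center remains outside $r=b^2/4M>r_+$.

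We prove the positive statements here and the negative ones in Sec.~\ref{sec:nogo}.

\subsection{Bound orbits}

We start from a count of zeros, of a kind that goes back to Wilkins~\cite{Wilkins}: {\it for any real $m^2$ and $K$, with $(m^2,E)\neq(0,0)$, the polynomial $\mathcal R$ has at most three zeros in $[r_+,\infty)$, counted with multiplicity.} Indeed,
\begin{equation}
\mathcal R=(E^2-m^2)r^4+2Mm^2r^3+\cdots,\qquad\mathcal R(r_\pm)\geq0 .
\end{equation}
If $m^2>E^2$, one zero lies in $(-\infty,r_-]$. If $m^2=E^2$, the polynomial is cubic. If $m^2<E^2$, the four zeros have sum $-2Mm^2/(E^2-m^2)\le2M<4r_+$.

A bound state has one zero in $[r_+,r_a)$ and two in $(r_a,r_b)$. Hence $\mathcal R<0$ for all $r\geq r_b$. This forces $m^2>E^2$, and then $Q\geq0$ by Eq.~(\ref{theta}).

Now put $s=r^2$ and $v(s)=W^2/\Delta$, so that
\begin{equation}
\mathcal R=\Delta\left[v(s)-m^2s-K\right].
\label{line}
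\end{equation}
The charges fix the curve $v$. The swimmer controls only the straight line $m^2s+K$.

We deform a bound state in three steps, keeping $E$, $L$ and $K$ fixed.
\begin{itemize}
\item[(1)] Move $\theta$ to $\pi/2$. This is possible because $P_\theta^2$ does not decrease toward the equator. (A state on the axis is moved along a meridian tangent to its transverse momentum.)
\item[(2)] Move $r$, within its allowed interval, to a point $r_*$ at which $(v-K)/s$ is largest.
\item[(3)] Raise $m^2$ to this largest value, which brings $P^r$ to zero.
\end{itemize}
Since $\mathcal R$ never increases, the state stays bound. We arrive at a spherical orbit, whose line is tangent to $v$ from above at $s_*=r_*^2$:
\begin{equation}
m^2=v'(s_*),\qquad K=v(s_*)-s_*v'(s_*).
\label{sph}
\end{equation}
If $E\le0$, then $W^2/\Delta$ would decrease at $r_*$, contradicting $v'(s_*)>0$. So $E>0$.

We claim that $v''<0$ on all of $[s_*,\infty)$. At $s_*$ the double zero of $\mathcal R$ is a local maximum. It cannot have higher multiplicity, because there is another zero in $[r_+,r_a)$. Hence $v''(s_*)<0$.

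Suppose that $v''$ had a first zero $s_1>s_*$. The tangent line at $s_1$ would give a polynomial $\mathcal R$ with a triple zero at $\sqrt{s_1}$, negative at $r_*$, and nonnegative at $r_+$. That makes four zeros, which is impossible. The claim follows.

At infinity, $v=E^2(s+2M\sqrt s)+O(1)$, and this expansion may be differentiated. So, as $s$ grows from $s_*$, the slope $v'$ decreases to $E^2$, and the intercept $v-sv'$ increases strictly to infinity. Each of these tangent lines describes a bound spherical orbit with $Q\geq0$. We record one consequence of Eq.~(\ref{line}) and $v'>E^2$:
\begin{equation}
\begin{array}{c}
\mbox{if $m\le E$ and $K$ is at most the value in Eq.~(\ref{sph}),}\\
\mbox{then $\mathcal R>0$ on $[r_*,\infty)$.}
\end{array}
\label{open}
\end{equation}

For $a\neq0$, these spherical orbits all lie in the level set of the charges. Any two bound states with the same $E$ and $L$ can thus be deformed to equatorial crossings of one spherical orbit of large radius. Such crossings differ only in $\phi$ and in the sign of $P_\theta$, and they are joined by rotations and by following the orbit.

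For $a=0$ we have $K=L^2$. Because the intercept is strictly increasing, this fixes $s_*$. All bound states with the given charges are then deformed to the same circular orbit.

In both cases the bound states in a level set are path connected. Part (i) of the Corollary and Theorem~1 prove Theorem~2(i).

\subsection{Escape and capture}

For $m=E$ and $Q=0$, the radial polynomial is
\begin{equation}
\mathcal R_0=E^2r\left[2Mr^2-b^2r+2M(b-a)^2\right].
\label{R0}
\end{equation}
The bracket is smallest at $r_v=b^2/4M$, where it equals $[16M^2(b-a)^2-b^4]/8M$.

If $|b|\geq2M$, this value is negative exactly when $b\notin[b_-,b_+]$. In that case
\begin{equation}
r_v>\frac{b_+^2}{4M}=2M-a+2\sqrt{M(M-a)}>r_+ .
\end{equation}
If $|b|<2M$, then $r_v<r_+$, so the bracket increases from a nonnegative value at $r_+$. Therefore
\begin{equation}
\begin{array}{ll}
\mathcal R_0\geq0\mbox{ on }[r_+,\infty),&\mbox{if }b\in[b_-,b_+],\\
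\mathcal R_0(r_v)<0\mbox{ and }r_v>r_+,&\mbox{otherwise.}
\end{array}
\label{dich}
\end{equation}

{\it Escape.} Start from a spherical orbit, and lower $m$ at fixed $K$ and fixed position, with $P^r\geq0$. While $m>E$, there is an outer barrier. There is also an inner one. For $a\neq0$, take $r_*$, and hence $K$, so large that $\mathcal R(3M)<0$ for all $m\geq E$. For $a=0$ and $b\geq4M$, we have $\mathcal R_0(r_v)\le0$. So $\mathcal R(r_v)<0$ for $m>E$, and $r_v<r_*$ by Eq.~(\ref{open}).

The states are therefore bound until we reach the state $\bar q$ with $m=E$. For $m$ slightly below $E$, Eq.~(\ref{open}) shows that the geodesic runs to infinity.

{\it Capture.} Let $b\in[b_-,b_+]$. Start from a spherical orbit, and move $(m^2,K)$ along the straight segment to $(E^2,(L-aE)^2)$, at fixed position and with $P^r\le0$. Along the way $\mathcal R$ increases at every $r>r_+$. Let $\bar q$ be the first state that is not bound.

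At $\bar q$ we have $\mathcal R\geq0$ on $[r_+,r_*]$. If $\bar q$ precedes the end of the segment, this is because the outer barrier is still present. If it is the end point, this follows from Eq.~(\ref{dich}). Moreover $W(r_+)\neq0$, since otherwise $\mathcal R$ would be negative just outside the horizon. As $W$ cannot vanish on $(r_+,r_*]$ either, $W(r_+)>0$. Lowering $m$ slightly now makes $\mathcal R>0$ on $[r_+,r_*]$, and the ingoing geodesic crosses the future horizon.

In both constructions, the bound orbits stay a fixed distance from the horizon, and $P^\mu$ and $1/m$ are bounded on them. They are also bounded on the final escaping or ingoing geodesics, the latter being followed to just inside the horizon. The Kerr--Schild metric components and their derivatives are bounded out to infinity, so these families are uniform. Part (ii) of the Corollary proves the positive statements of Theorem~2(ii) and (iii).

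\section{No-escape and no-capture regimes}
\label{sec:nogo}

Now let $T^{ab}$ be any body of radius at most $\ell_0$ that starts within $\ell_0$ of $q$. Keep $E$ and $L$ for the charges of $q$, and let $\mu(t)=-P^\nu P_\nu/E^2$ be computed from the state of the body. Initially $\mu>1$. Below, $o(1)$ refers to $\ell_0\to0$, uniformly in time and in the body.

Suppose that $P^\mu$ is timelike and $X$ stays a fixed distance outside the horizon. Then $P^0$ is bounded by a constant times $|P_t|+|P_\phi|$, because $W$ controls the energy measured in Carter's frame. These two components differ from the conserved charges by $O(\ell_0P^0)$. It follows that $P^\mu$ is bounded, and that the charges of the state equal those of $q$ up to $o(1)$.

We also use a consequence of Lemma~1 and compactness. Suppose that every geodesic from a compact set of states enters a given open set. Then a body starting within $o(1)$ of that compact set enters it too, within a bounded time, and it follows a geodesic up to $o(1)$ meanwhile.

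\subsection{No escape for $a=0$ and $b<4M$}

Here $\mathcal R=E^2r^2\Delta\,[U(r)-\mu]$, with
\begin{equation}
U(r)=\frac{r}{r-2M}-\frac{b^2}{r^2}.
\end{equation}
By Eq.~(\ref{R0}), $U>1$ for all $r>2M$. Also $U\to\infty$ at the horizon, and $U\to1$ at infinity with $U'<0$ for large $r$. We can therefore choose $\mu_1$, strictly between $1$ and the initial value of $\mu$, such that $U=\mu_1$ has a single root $r_1$, and this root is simple.

On $(2M,3M]$ we have $U'<0$, because $b^2<27M^2\le Mr^3/(r-2M)^2$ there. In particular, bound states lie at $r>3M$.

As long as $r\geq3M$ and $\mu\geq\mu_1$, the body stays within $r\le r_1+o(1)$. Suppose that one of these two inequalities becomes an equality, and consider the first time at which it does. By Eq.~(\ref{rough}), the state is then within $o(1)$ of the compact set of states that have the charges of $q$ and satisfy either
\begin{itemize}
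\item[(i)] $r=3M$, $P^r\le0$, and $\mu\geq\mu_1$; or
\item[(ii)] $r\geq3M$ and $\mu=\mu_1$.
\end{itemize}
Every geodesic from this set crosses the horizon. In case (i) this is because $U'<0$ on $(2M,3M]$. In case (ii) it is because the only turning point is the simple outer one. So the body crosses the horizon as well, without ever passing $r_1+o(1)$. This completes the proof of Theorem~2(ii).

\subsection{No capture for $b\notin[b_-,b_+]$}

For the bound state $q$ we have $\mathcal R\le\mathcal R_0$, so its allowed interval does not contain $r_v$. This interval contains $r_*$, and $r_v<r_*$ by Eqs.~(\ref{open}) and~(\ref{dich}). Hence $q$ lies outside $r_v$.

For any state with charges $E$ and $L$, Eq.~(\ref{theta}) gives $Q\geq-a^2\max(E^2-m^2,0)$. Therefore
\begin{equation}
\mathcal R\le\mathcal R_0+\Delta\,(r^2+a^2)\max(E^2-m^2,0).
\end{equation}
Choose a small $\kappa>0$ such that the right-hand side is negative at $r_v$ whenever $\mu\geq1-2\kappa$. This remains true when the charges change by $o(1)$.

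So the body can reach $r_v$ only after a time interval $I$ during which $r\geq r_v$ and $\mu$ falls from $1-\kappa$ to $1-2\kappa$, staying between these values. We show that no such interval exists.

Consider first the far zone $|X|\geq d$, with $d$ large. There the metric is flat up to $O(1/|X|)$, and $|\Gamma|=O(|X|^{-2})$. Put $w^i=P^i/P^0$ and $\sigma=X^iw^i$. During $I$,
\begin{equation}
|w|^2=1-\mu+O(1/d)+o(1)\geq\kappa/2 .
\end{equation}
Equation~(\ref{rough}) then gives
\begin{equation}
\dot\sigma\geq\kappa/4,\qquad|\dot\mu|\le C|X|^{-2}.
\end{equation}
Since $|X|\geq\max(d,|\sigma|/2)$, any uninterrupted stay in the far zone obeys
\begin{equation}
\int\frac{dt}{|X|^2}\le\frac4\kappa\int_{-\infty}^{\infty}\frac{d\sigma}{\max(d,|\sigma|/2)^2}=\frac{32}{\kappa d}.
\end{equation}
Fix $d$ so large that such a stay, however long, changes $\mu$ by less than $\kappa/3$.

Moreover, $\frac{d}{dt}|X|^2=2\sigma+O(\ell_0/|X|)$. Once $|X|>d$ and $\sigma>1$, the body therefore remains in the far zone for the rest of $I$.

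Now consider the first time in $I$, if there is one, at which $|X|\le d$. The state is then within $o(1)$ of the compact set of states with charges $E$ and $L$ that satisfy $r\geq r_v$, $|X|\le d$, and $1-2\kappa\le\mu\le1-\kappa$.

For each of these states, $\mathcal R$ is nonnegative at $r_+$, negative at $r_v$, and positive at infinity. By the count of zeros, it has exactly one zero beyond $r_v$, and that zero is simple. The geodesic thus goes to infinity, and it enters the open set $\{|X|>d,\ \sigma>1\}$. Unless $I$ ends first, the body enters this set within a bounded time, during which $\mu$ changes by $o(1)$.

Altogether, $I$ consists of at most two stays in the far zone and one bounded passage. The total change of $\mu$ is at most $2\kappa/3+o(1)$, which is less than $\kappa$. This contradiction completes the proof of Theorem~2.

\section{Discussion: the range of the swimming effect}
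\label{sec:discuss}

Reference~\cite{AMV} showed that a swimmer can move. Theorem~1 says where it can go. Over one stroke, the Killing charges are the only constraint on sufficiently small changes of state. Over a long voyage there is a second constraint, because a small body moves so slowly between geodesics that it can only follow chains.

The second constraint is a real one. In Schwarzschild spacetime there are escaping geodesics with $L<4ME$, so conservation laws alone do not forbid escape. But a bound swimmer that lowers its mass at these charges meets plunging orbits first, and it falls in before it can swim past them. No choice of spin, stresses, or higher multipole moments avoids this.

Any nonzero rotation of the black hole changes the answer. Carter's constant is not a Killing charge, and the swimmer can raise it at will. It can thus climb a family of inclined spherical orbits to any radius, and then leave. The price is paid in rest mass, which must be lowered to $E$ or below.

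We close with the limits of what has been proved. The bodies are test bodies, so self-gravity and radiation reaction are ignored. They are specified by their stress-energy tensors, and we have not supplied a constitutive model for the machinery that produces the small stresses. Each stroke begins and ends with the same round shape, but we do not claim that its effect is independent of its rate. Finally, Lemma~1 shows that the duration of a voyage between distinct orbits diverges as the body shrinks. We have not determined the rate of this divergence, nor the fastest route.

\end{document}
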